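\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Cycline subalgebras: a short proof]
{A short proof that cycline subalgebras are maximal abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

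\begin{abstract}
We show, directly from the Cuntz-Krieger relations and Fej\'er's theorem, that the cycline subalgebra of a $k$-graph C*-algebra is the relative commutant of the diagonal, and hence is maximal abelian. The proof needs neither groupoids nor the spectral theory of bimodules. We also recover Yang's criterion for this subalgebra to be Cartan.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian-Pask \cite{KP00} attached a C*-algebra $\ca(\Lambda)$ to each row-finite and source-free $k$-graph $\Lambda$. When $\Lambda$ is aperiodic, the diagonal $\fD_\Lambda$ is a MASA (maximal abelian subalgebra) of $\ca(\Lambda)$, and it detects whether a representation is injective. For periodic graphs the diagonal is too small. Brown-Nagy-Reznikoff \cite{BNR14} therefore enlarged it to the \textit{cycline subalgebra} $\M_\Lambda$, which detects injectivity for every $\Lambda$. They left two problems open:
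\begin{itemize}
\item[Q1.] \textit{Must $\M_\Lambda$ be maximal abelian?}
\item[Q2.] \textit{Must $\M_\Lambda$ be the range of a faithful conditional expectation?}
\end{itemize}
Yang \cite{Yan15} settled Q1 by proving that $\M_\Lambda$ equals the relative commutant $\fD_\Lambda'$. She also showed that Q2 has a positive answer, and that $\M_\Lambda$ is Cartan, when the bimodule spectrum of $\M_\Lambda$ is closed.

The difficulty in Q1 is one of approximation. An element $A\in\fD_\Lambda'$ is a limit of finite sums $B=\sum b_{\mu,\nu}s_\mu s_\nu^*$, but these sums need not commute with $\fD_\Lambda$. Three ways around this are known to us.
\begin{itemize}
\item Yang uses the fact that a closed gauge invariant $\fD_\Lambda$-bimodule is generated by the elements $s_\mu s_\nu^*$ lying in it. This is part of the spectral theorem for bimodules of Hopenwasser-Peters-Power \cite{HPP05} and Hopenwasser \cite{Hop05}. She then analyzes the finite sums in $\fD_\Lambda'$, taking a characterization of cycline pairs and the commutativity of $\fD_\Lambda'$ from \cite{BNR14}.
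\item Brown-Nagy-Reznikoff-Sims-Williams \cite[Theorem 4.3]{BNRSW16} prove a theorem on \'etale groupoids with a suitable cocycle, using Renault's realization of a reduced groupoid C*-algebra as a space of functions. To apply it, one identifies $\ca(\Lambda)$ with such an algebra, and $\M_\Lambda$ with the algebra of the interior of the isotropy.
\item Carlsen-Ruiz-Sims-Tomforde \cite[Section 5]{CRST21} (see also \cite{CDRS24}) dispense with the cocycle by means of $\mathrm{C}_0(X)$-algebras.
\end{itemize}
The last two results apply well beyond $k$-graphs. There are also purely algebraic versions \cite{CGN17, HL19}, in which no approximation is involved.

The aim of this note is to answer Q1 with none of these tools. We take an arbitrary homogeneous approximant $B$, written in normal form, and delete its non-cycline terms. One compression shows that each deleted coefficient is small. This is enough, because \textit{the norm of an element of $\fD_\Lambda'$ is the supremum of the norms of its matrix entries} (Lemma \ref{L:norm}). Besides the basic facts listed in Section \ref{S:Pre}, nothing is quoted in the proof. In particular, it uses no uniqueness theorem, no amenability, and no structure theory of the AF core.

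Several ingredients are familiar. The reduction to homogeneous elements is standard, and is used in \cite{HPP05, Hop05, BNRSW16, Yan15}. The normal form is the one in \cite{Yan15, CGN17}. Removing unwanted terms by compression goes back at least to Cuntz-Krieger \cite{CK80}, and is central to \cite{BNR14}. Lemma \ref{L:norm} is an elementary counterpart of the fact that the C*-norm of a function supported on a bisection of an \'etale groupoid is its supremum norm. Our contribution is the truncation estimate in the proof of Theorem \ref{T:MASA}, which takes the place of the bimodule and groupoid theory.

Section \ref{S:Pre} sets up notation, and Section \ref{S:MASA} contains the whole answer to Q1. For completeness, Section \ref{S:Cartan} derives the Cartan criterion. The path groupoid appears only there, where it is needed to state the hypothesis.

\section{Preliminaries}
\label{S:Pre}

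Our notation follows \cite{Yan15}. The facts about $k$-graphs and their algebras recalled here can be found in \cite[Sections 1--3]{KP00}.

\subsection{$k$-graphs}

A \textit{$k$-graph} is a countable category $\Lambda$ with a degree functor $d:\Lambda\to\bN^k$ such that each $\lambda$ of degree $m+n$ factors in exactly one way as $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We call $\mu$ the \textit{initial segment} of $\lambda$ of degree $m$. Write $r,s$ for the range and source maps, $\Lambda^m=d^{-1}(m)$, and $v\Lambda^m=\Lambda^m\cap r^{-1}(v)$ for a vertex $v\in\Lambda^0$. The graph is \textit{row-finite and source-free} when every $v\Lambda^m$ is finite and nonempty. \textbf{We assume this throughout.}

An \textit{infinite path} $x$ amounts to a family of paths $x(0,m)\in\Lambda^m$ $(m\in\bN^k)$ in which $x(0,m)$ is an initial segment of $x(0,m')$ whenever $m\le m'$. The set of infinite paths is $\Lambda^\infty$, and $v\Lambda^\infty$ consists of those with $x(0,0)=v$. For $y\in s(\mu)\Lambda^\infty$, the infinite path $\mu y$ is determined by $(\mu y)(0,d(\mu)+m)=\mu\, y(0,m)$. Put
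\[
Z(\mu)=\{\mu y: y\in s(\mu)\Lambda^\infty\}=\{x\in\Lambda^\infty: x(0,d(\mu))=\mu\}.
\]
As there are no sources, every $Z(\mu)$ is nonempty.

\subsection{$k$-graph C*-algebras}

The algebra $\ca(\Lambda)$ is universal for partial isometries $s_\lambda$ $(\lambda\in\Lambda)$ subject to the following relations, in which $P_\lambda=s_\lambda s_\lambda^*$:
\begin{itemize}
\item[(CK1)] the $s_v$ $(v\in\Lambda^0)$ are pairwise orthogonal projections;
\item[(CK2)] $s_{\mu\nu}=s_\mu s_\nu$ if $s(\mu)=r(\nu)$;
\item[(CK3)] $s_\mu^*s_\nu=\delta_{\mu,\nu}\,s_{s(\mu)}$ if $d(\mu)=d(\nu)$;
\item[(CK4)] $s_v=\sum_{\lambda\in v\Lambda^m}P_\lambda$ for $v\in\Lambda^0$ and $m\in\bN^k$.
\end{itemize}
Every $s_v$ is nonzero \cite[Proposition 2.11]{KP00}. The \textit{standard generators} $s_\mu s_\nu^*$, where $s(\mu)=s(\nu)$, span a dense $*$-subalgebra \cite[Lemma 3.1]{KP00}. By (CK4) they can be refined:
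\begin{equation}
\label{E:refine}
s_\mu s_\nu^*=\sum_{\eta\in s(\mu)\Lambda^m}s_{\mu\eta}s_{\nu\eta}^*\qquad(m\in\bN^k).
\end{equation}
For fixed $m$, the projections $P_\lambda$ $(\lambda\in\Lambda^m)$ are pairwise orthogonal by (CK3), and their finite sums eventually dominate each $s_v$ by (CK4). These sums thus form an approximate unit:
\begin{equation}
\label{E:unit}
X=\sum_{\lambda\in\Lambda^m}XP_\lambda\quad\text{in norm, for every }X\in\ca(\Lambda).
\end{equation}
The \textit{diagonal} is $\fD_\Lambda=\ca(P_\lambda:\lambda\in\Lambda)$, and $\fD_\Lambda'$ denotes its commutant inside $\ca(\Lambda)$.

The \textit{gauge action} of $\bT^k$ is given by $\gamma_t(s_\lambda)=t^{d(\lambda)}s_\lambda$. For $n\in\bZ^k$, the contraction
\[
\Phi_n(X)=\int_{\bT^k}t^{-n}\gamma_t(X)\,dt
\]
fixes the standard generators with $d(\mu)-d(\nu)=n$ and annihilates the others. Fej\'er's theorem, applied to the continuous function $t\mapsto\gamma_t(X)$, says that the Ces\`aro means of $\sum_n\Phi_n(X)$ converge to $X$ in norm. In particular,
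\begin{equation}
\label{E:Fejer}
X\in\ol\spn\{\Phi_n(X):n\in\bZ^k\}.
\end{equation}

\subsection{Periodicity}

Write $\mu\sim\nu$ when $s(\mu)=s(\nu)$ and $\mu y=\nu y$ for every $y\in s(\mu)\Lambda^\infty$. This is an equivalence relation, and $\mu\sim\nu$ gives $\alpha\mu\eta\sim\alpha\nu\eta$ whenever the products are defined. A standard generator $s_\mu s_\nu^*$ with $\mu\sim\nu$ is called \textit{cycline}, and the \textit{cycline subalgebra} is
\[
\M_\Lambda=\ca(s_\mu s_\nu^*:\mu\sim\nu).
\]
It contains $\fD_\Lambda$, because $\lambda\sim\lambda$.

\section{Cycline subalgebras are maximal abelian}
\label{S:MASA}

Two short lemmas precede the theorem. The statement of the first is from \cite{BNR14}. We prove it by observing that a cycline generator merely changes the length of an initial segment of an infinite path.

\begin{lem}
\label{L:abelian}
$\M_\Lambda$ is abelian. Consequently $\M_\Lambda\subseteq\fD_\Lambda'$.
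\end{lem}

\begin{proof}
For $\mu\sim\nu$, $x\in\Lambda^\infty$ and $m\in\bN^k$, we have
\[
s_\mu s_\nu^*\,s_{x(0,\,d(\nu)+m)}=1_{Z(\nu)}(x)\,s_{x(0,\,d(\mu)+m)}.
\]
Indeed, if $x\notin Z(\nu)$, the left side vanishes by (CK3). Otherwise $x=\nu y=\mu y$ for some $y$, and both sides equal $s_\mu s_{y(0,m)}$.

Let $U=s_\mu s_\nu^*$ and $V=s_\alpha s_\beta^*$ be cycline. Applying this formula twice, in either order, gives
\[
UVs_{x(0,\,d(\nu)+d(\beta))}
=1_{Z(\nu)\cap Z(\beta)}(x)\,s_{x(0,\,d(\mu)+d(\alpha))}
=VUs_{x(0,\,d(\nu)+d(\beta))}.
\]
Thus $(UV-VU)s_\lambda=0$ for all $\lambda$ of degree $d(\nu)+d(\beta)$, and $UV=VU$ by \eqref{E:unit}. Since the set of cycline generators is self-adjoint, the lemma follows.
\end{proof}

For fixed $p,q\in\bN^k$, think of $X\in\ca(\Lambda)$ as a $\Lambda^p\times\Lambda^q$ matrix with entries $s_\mu^*Xs_\nu$. On $\fD_\Lambda'$ the norm can be computed one entry at a time.

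\begin{lem}
\label{L:norm}
If $X\in\fD_\Lambda'$ and $p,q\in\bN^k$, then
\[
\|X\|=\sup\big\{\|s_\mu^*Xs_\nu\|:\mu\in\Lambda^p,\ \nu\in\Lambda^q\big\}.
\]
\end{lem}

\begin{proof}
By \eqref{E:unit}, $X$ is the orthogonal sum of the blocks $P_\lambda XP_\lambda$ $(\lambda\in\Lambda^{p+q})$, so $\|X\|=\sup_\lambda\|P_\lambda XP_\lambda\|$. Let $\mu$ and $\nu$ be the initial segments of $\lambda$ of degrees $p$ and $q$. Then $P_\lambda\le P_\mu$ and $P_\lambda\le P_\nu$, whence
\[
\|P_\lambda XP_\lambda\|\le\|P_\mu XP_\nu\|\le\|s_\mu^*Xs_\nu\|\le\|X\|.\qedhere
\]
\end{proof}

We now come to the main theorem of \cite{Yan15}.

\begin{thm}
\label{T:MASA}
For every row-finite and source-free $k$-graph $\Lambda$,
\[
\fD_\Lambda'=\M_\Lambda=\ol\spn\{s_\mu s_\nu^*:\mu\sim\nu\},
\]
and this algebra is a MASA in $\ca(\Lambda)$.
\end{thm}

\begin{proof}
It is enough to approximate each $A\in\fD_\Lambda'$ by linear combinations of cycline generators. Lemma \ref{L:abelian} then gives both equalities and commutativity. Maximality follows, since anything commuting with $\M_\Lambda$ lies in $\fD_\Lambda'$.

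The gauge action fixes $\fD_\Lambda$ pointwise, so every $\Phi_n(A)$ lies in $\fD_\Lambda'$. By \eqref{E:Fejer} we may assume that $A=\Phi_n(A)$ for some $n$. Given $\ep>0$, choose a linear combination $B$ of standard generators with $\|A-B\|\le\ep$. After replacing $B$ by $\Phi_n(B)$ and refining its terms by \eqref{E:refine}, we can write
\[
B=\sum_{(\mu,\nu)\in F}b_{\mu,\nu}\,s_\mu s_\nu^*,
\]
where $F\subseteq\Lambda^p\times\Lambda^q$ for some $p,q\in\bN^k$, $F$ is finite, and $s(\mu)=s(\nu)$ on $F$. Split $B=C+R$, where $C$ collects the terms with $\mu\sim\nu$ and $R$ the others.

We claim that the coefficients of $R$ have modulus at most $\ep$. Let $(\mu,\nu)\in F$ with $\mu\not\sim\nu$. Then there are $y\in s(\mu)\Lambda^\infty$ and $m\in\bN^k$ such that $\lambda:=(\mu y)(0,m)$ differs from $(\nu y)(0,m)$. Put $\eta=y(0,m)$. The path $\mu\eta$ begins with $\lambda$, while $\nu\eta$ begins with another path of degree $m$. Hence $P_\lambda s_{\mu\eta}=s_{\mu\eta}$ and $P_\lambda s_{\nu\eta}=0$, and so
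\[
s_{\mu\eta}^*As_{\nu\eta}=s_{\mu\eta}^*P_\lambda As_{\nu\eta}=s_{\mu\eta}^*AP_\lambda s_{\nu\eta}=0.
\]
On the other hand, $s_{\mu\eta}^*Bs_{\nu\eta}=b_{\mu,\nu}\,s_{s(\eta)}$ by (CK3). As $s_{s(\eta)}$ is a nonzero projection, $|b_{\mu,\nu}|\le\|A-B\|\le\ep$, as claimed.

By the claim and (CK3), $\|s_\mu^*Rs_\nu\|\le\ep$ for all $\mu\in\Lambda^p$ and $\nu\in\Lambda^q$. Now $A-C$ belongs to $\fD_\Lambda'$ by Lemma \ref{L:abelian}, and it equals $(A-B)+R$. Lemma \ref{L:norm} therefore yields
\[
\|A-C\|=\sup_{\mu\in\Lambda^p,\ \nu\in\Lambda^q}\big\|s_\mu^*(A-B)s_\nu+s_\mu^*Rs_\nu\big\|\le2\ep.\qedhere
\]
\end{proof}

\begin{rem}
Small coefficients do not by themselves force a small norm. In the Cuntz algebra $\mathcal O_2$, the sum of the non-cycline terms $2^{-p}s_\mu s_\nu^*$ over all words $\mu\ne\nu$ of length $p$ has norm $1-2^{-p}$. This is why we estimate $A-C$, which commutes with the diagonal, rather than $R$.
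\end{rem}

As in \cite{Yan15}, the theorem tells us when the diagonal itself is maximal abelian. The condition below is known to be equivalent to aperiodicity of $\Lambda$ (see \cite{Yan14}), so this is the criterion of \cite{Hop05}.

\begin{cor}
$\fD_\Lambda$ is a MASA in $\ca(\Lambda)$ exactly when $\mu\sim\nu$ implies $\mu=\nu$.
\end{cor}

\begin{proof}
If $\sim$ is equality, then $\fD_\Lambda=\M_\Lambda$ and Theorem \ref{T:MASA} applies. Suppose instead that $\mu\sim\nu$ and $\mu\ne\nu$. As $\mu$ and $\nu$ are initial segments of one infinite path, $d(\mu)\ne d(\nu)$. So the nonzero element $s_\mu s_\nu^*$ of $\fD_\Lambda'$ is not gauge invariant, and cannot lie in $\fD_\Lambda$.
\end{proof}

\section{When cycline subalgebras are Cartan}
\label{S:Cartan}

Following Renault \cite{Ren08}, a C*-subalgebra $\B\subseteq\A$ is called \textit{Cartan} when
\begin{itemize}
\item[(Ci)] some approximate unit of $\A$ lies in $\B$;
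\item[(Cii)] $\B$ is maximal abelian in $\A$;
\item[(Ciii)] $\B$ is \textit{regular}: $\A$ is generated by the elements $X$ for which $X\B X^*$ and $X^*\B X$ are contained in $\B$;
\item[(Civ)] $\B$ is the range of a faithful conditional expectation on $\A$.
\end{itemize}
For $\M_\Lambda$ it remains to consider (Ciii) and (Civ). The two descriptions of $\M_\Lambda$ in Theorem \ref{T:MASA} each supply one half of (Ciii).

\begin{prop}
\label{P:regular}
$\M_\Lambda$ is a regular subalgebra of $\ca(\Lambda)$.
\end{prop}

\begin{proof}
We check that each $s_\alpha$ normalizes $\M_\Lambda$. If $\mu\sim\nu$, then $s_\alpha s_\mu s_\nu^*s_\alpha^*$ is either $0$ or the cycline generator $s_{\alpha\mu}s_{\alpha\nu}^*$. Hence $s_\alpha\M_\Lambda s_\alpha^*\subseteq\M_\Lambda$.

Next let $A\in\M_\Lambda$ and $\lambda\in\Lambda$. The projection $Q=s_\alpha P_\lambda s_\alpha^*$ is $0$ or $P_{\alpha\lambda}$, and it satisfies $s_\alpha P_\lambda=Qs_\alpha$. Thus
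\[
s_\alpha^*As_\alpha P_\lambda=s_\alpha^*AQs_\alpha=s_\alpha^*QAs_\alpha=P_\lambda s_\alpha^*As_\alpha,
\]
and $s_\alpha^*As_\alpha\in\fD_\Lambda'=\M_\Lambda$.
\end{proof}

The hypothesis for (Civ) refers to the \textit{path groupoid} $\G_\Lambda$. This is the union of the sets
\[
Z(\alpha,\beta)=\big\{(\alpha y,d(\alpha)-d(\beta),\beta y):y\in s(\alpha)\Lambda^\infty\big\}\qquad(s(\alpha)=s(\beta)),
\]
which form a basis of compact open sets, with product $(x,n,y)(y,n',z)=(x,n+n',z)$. We use two standard facts.
\begin{itemize}
\item The assignment $s_\alpha s_\beta^*\mapsto1_{Z(\alpha,\beta)}$ identifies $\ca(\Lambda)$ with the reduced algebra $\ca_r(\G_\Lambda)$ \cite[Corollary 3.5 and Theorem 5.5]{KP00}.
\item Each $f\in\ca_r(\G_\Lambda)$ can be viewed as a function on $\G_\Lambda$, with $|f(g)|\le\|f\|$ \cite[Proposition II.4.2]{Ren80}. Its norm is $\sup_{x\in\Lambda^\infty}\|\pi_x(f)\|$. Here the regular representation $\pi_x$ acts on $\ell^2(\G_x)$, where $\G_x$ is the set of elements with third coordinate $x$, and $\pi_x(f)$ has matrix $\big(f(gh^{-1})\big)_{g,h\in\G_x}$.
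\end{itemize}
The \textit{(bimodule) spectrum} $\sigma(\M_\Lambda)$ is the set of points of $\G_\Lambda$ at which some element of $\M_\Lambda$ is nonzero. By Theorem \ref{T:MASA},
\[
\sigma(\M_\Lambda)=\bigcup_{\mu\sim\nu}Z(\mu,\nu).
\]
As in \cite{Yan15} and \cite[Proposition 4.1]{BNRSW16}, the expectation will be restriction to this set, estimated in the regular representations.

\begin{prop}
\label{P:expectation}
When $\sigma(\M_\Lambda)$ is closed in $\G_\Lambda$, the algebra $\M_\Lambda$ is the range of a faithful conditional expectation on $\ca(\Lambda)$.
\end{prop}

\begin{proof}
Put $H=\sigma(\M_\Lambda)$. Its points have the form $(x,n,x)$, and
\begin{equation}
\label{E:H}
(x,n,x)\in H\iff x(0,m+n)\sim x(0,m)\text{ for all large }m\in\bN^k.
\end{equation}
Indeed, if $x=\mu y=\nu y$ with $\mu\sim\nu$, then $\mu\,y(0,l)\sim\nu\,y(0,l)$ for all $l\in\bN^k$. Conversely, if $\mu=x(0,m+n)$ and $\nu=x(0,m)$ are equivalent, then $(x,n,x)\in Z(\mu,\nu)$. Since $\sim$ is an equivalence relation, \eqref{E:H} shows that $H$ is a subgroupoid containing all units.

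Fix a standard generator $s_\alpha s_\beta^*$. For $m\in\bN^k$, let $W_m$ be the finite disjoint union of the sets $Z(\alpha\eta,\beta\eta)$ with $\eta\in s(\alpha)\Lambda^m$ and $\alpha\eta\sim\beta\eta$. The $W_m$ are open and increase with $m$, and by \eqref{E:H} their union is $H\cap Z(\alpha,\beta)$. That set is compact because $H$ is closed, so it equals some $W_m$. Its characteristic function is thus a finite sum of cycline generators. Consequently the pointwise product $\E(f)=1_Hf$ maps the span of the standard generators linearly into $\M_\Lambda$, and it fixes the cycline generators.

For $x\in\Lambda^\infty$, the condition $gh^{-1}\in H$ is an equivalence relation on $\G_x$. Let $Q_i$ be the projections of $\ell^2(\G_x)$ corresponding to its classes. Comparing matrix entries, we find that
\begin{equation}
\label{E:pinch}
\pi_x(\E(f))=\sum_iQ_i\pi_x(f)Q_i,
\end{equation}
the sum converging strongly. Hence $\|\E(f)\|\le\|f\|$. So $\E$ extends to a contractive projection of $\ca(\Lambda)$ onto $\M_\Lambda$, and every contractive projection onto a C*-subalgebra is a conditional expectation \cite{Tom57}. By continuity, \eqref{E:pinch} holds on all of $\ca(\Lambda)$. If $\E(A^*A)=0$, it gives $\pi_x(A)Q_i=0$ for all $x$ and $i$, so $A=0$.
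\end{proof}

\begin{thm}[\cite{Yan15}]
For every row-finite and source-free $k$-graph $\Lambda$ with $\sigma(\M_\Lambda)$ closed in $\G_\Lambda$, the subalgebra $\M_\Lambda\subseteq\ca(\Lambda)$ is Cartan.
\end{thm}

\begin{proof}
Condition (Ci) holds by \eqref{E:unit}, and (Cii) is Theorem \ref{T:MASA}. Propositions \ref{P:regular} and \ref{P:expectation} give (Ciii) and (Civ).
\end{proof}

\begin{rem}
For directed graphs, Q1 and Q2 both have positive answers by the earlier work of Nagy-Reznikoff \cite{NR12}. In higher rank the closedness hypothesis cannot be dropped. It is necessary for the existence of a conditional expectation onto $\M_\Lambda$, and it fails for some $2$-graphs \cite[Section 4]{BNRSW16}.
\end{rem}

\end{document}
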